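# The optimal modulus in the Sun–Davis congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime, let $\alpha\ge1$, and let $f\in\mathbb Z_p[x]$ have degree at most $l$. Sun and Davis gave a lower bound for the $p$-adic order of
$$\sum_{k\equiv r\ (\mathrm{mod}\ p^\alpha)}\binom nk(-1)^kf\Big(\frac{k-r}{p^\alpha}\Big).$$
We strengthen it by terms that count carries in the mixed radix $p-1,p,p,\ldots$. The new bound also implies Wan's congruence, and it can exceed both earlier bounds by about $\log_pn$. For each individual $r$, and all $l$ above a constant depending on $p$ and $\alpha$, it is optimal to within $O(\log\log n)$. When $\alpha=1$ the error is at most $\max\{p-3,0\}$. When $\alpha=2$ an error of order $\log\log n$ does occur. For all $n$, $r$ and $\alpha$, the bound is exactly optimal for a positive proportion of the degrees $l\le n/p^\alpha$.

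## 1. Introduction

Let $p$ be a prime, with $p$-adic order $\operatorname{ord}_p$. For $\alpha\in\mathbb Z^+$, $n\in\mathbb N=\{0,1,\ldots\}$, $r\in\mathbb Z$ and a polynomial $f$, put
$$\Sigma(f)=\sum_{k\equiv r\ (\mathrm{mod}\ p^\alpha)}\binom nk(-1)^kf\Big(\frac{k-r}{p^\alpha}\Big).$$
Our subject is the best exponent in a congruence for such sums,
$$\mu(l)=\min\{\operatorname{ord}_p\Sigma(f):\ f\in\mathbb Z_p[x],\ \deg f\le l\},$$
with $n$ and $r$ both fixed.

Constant weights were treated by Fleck in 1913 for $\alpha=1$ (see [Di, p. 274]) and by Weisman [We] in 1977 for all $\alpha$. Polynomial weights were introduced by Wan [W] and Sun [S]. Wan's inequality is
$$\operatorname{ord}_p\Sigma\Big(\binom xl\Big)\ge\Big\lfloor\frac{n-lp^\alpha-p^{\alpha-1}}{\varphi(p^\alpha)}\Big\rfloor. \tag{1.1}$$

Write $\{a\}_m$ for the least nonnegative residue of $a$ modulo $m$, and $\tau_p(a,c)$ for the number of carries in the base $p$ addition of $a$ and $c$. In work on homotopy exponents of $\mathrm{SU}(n)$, Davis and Sun [DS, Theorem 5.1] obtained
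$$\mu(l)\ge\operatorname{ord}_p\big(\lfloor n/p^{\alpha}\rfloor!\big)+\tau_p(\{r\}_{p^{\alpha}},\{n-r\}_{p^{\alpha}}). \tag{1.2}$$
The main theorem of Sun and Davis [SD, Theorem 1.1] is
$$\mu(l)\ge\operatorname{ord}_p\big(\lfloor n/p^{\alpha-1}\rfloor!\big)-l+\tau_p(\{r\}_{p^{\alpha-1}},\{n-r\}_{p^{\alpha-1}}). \tag{1.3}$$

Neither of (1.1) and (1.3) contains the other. Sun and Wan [SW1, SW2] found many cases of equality in (1.1). For $p=2,3$, Davis [Da] evaluated the corresponding quotients for (1.3) modulo $p$ as binomial coefficients. Pan [P] gave a $q$-analogue of (1.3). In this paper we measure how far $\mu(l)$ lies above these bounds.

We first fix some notation. Changing $r$ by a multiple of $p^\alpha$ only translates $f$, so we assume $0\le r<p^\alpha$. Set
$$M=\Big\lfloor\frac{n-r}{p^\alpha}\Big\rfloor,\qquad b=\operatorname{ord}_p\Big(M!\binom nr\Big).$$
We assume $M\ge1$, since otherwise the sum has at most one term. The right sides of (1.2) and (1.3) are $b$ and $b+M-l$ (see Lemma 2.4). Put $(x)_j=x(x-1)\cdots(x-j+1)$, $\varphi_u=\varphi(p^u)$, and
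$$\kappa(a,c)=\sum_{u\ge1}\Big(\Big\lfloor\frac{a+c}{\varphi_u}\Big\rfloor-\Big\lfloor\frac a{\varphi_u}\Big\rfloor-\Big\lfloor\frac c{\varphi_u}\Big\rfloor\Big)\qquad(a,c\in\mathbb N).$$
Thus $\kappa(a,c)$ counts the carries when $a$ and $c$ are added in the mixed radix $p-1,p,p,\ldots$. For $1\le s\le\alpha$ let
$$h_s=\#\{0\le k\le n:\ \operatorname{ord}_p(k-r)=\alpha-s\}\ge1,\qquad \kappa_s(i)=\kappa(h_s-1,i).$$

A tuple $(i_1,\ldots,i_\alpha)\in\mathbb N^\alpha$ has *level* $\sum_si_s$ and *cost* $\sum_s(si_s+\kappa_s(i_s))$. Define
$$\Theta(d)=\min_{i_1+\cdots+i_\alpha=d}\ \sum_{s=1}^\alpha\big(si_s+\kappa_s(i_s)\big),\qquad E(l)=b+\min_{\max\{0,M-l\}\le d\le M}\Theta(d).$$
An integer $i$ is *good for $h$* if $i\equiv0$ or $i\equiv-h$ modulo $\max\{p-1,2\}$. A level $d$ is *sharp* if exactly one tuple of level $d$ has cost $\Theta(d)$, and each entry $i_s$ of that tuple is good for $h_s$.

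**Theorem 1.1.** *For $0\le d\le M$ we have*
$$\operatorname{ord}_p\Sigma\big((x)_{M-d}\big)\ge b+\Theta(d). \tag{1.4}$$
*Equality holds if $d$ is sharp, and for every $d$ if $p=2$ and $\alpha=1$. Consequently $\mu(l)\ge E(l)$ for all $l\in\mathbb N$.*

*Remark* 1.1. The trivial estimate $\Theta(d)\ge d$ recovers (1.2) and (1.3). For $\alpha=1$, (1.4) reads
$$\operatorname{ord}_p\Sigma\big((x)_j\big)\ge\operatorname{ord}_p(n!)-j+\kappa(n-M-1,\,M-j)\qquad(0\le j\le M),$$
with equality whenever $j\equiv M$ or $j\equiv n\pmod{p-1}$.

*Example* 1.1. Let $n=p^{\alpha+m}-1$ with $m\ge1$. Then $M=p^m-1$, $h_s=\varphi_{m+s}$, and $\kappa_s(i)=m+s-\#\{u:\varphi_u\mid i\}$ for $0<i\le M$. Hence $E(M-1)\ge b+m+1$. For $f=(x)_{M-1}$, the bounds (1.1) and (1.3) give only $b+2$ and $b+1$.

*Example* 1.2. For $p=2$, $\alpha=1$, $r=0$ and $n=20$, the values $E(0),\ldots,E(10)$ are
$$19,19,17,17,14,14,12,12,10,10,8.$$
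These are exactly the orders listed in [SD, Example 1.3].

Theorem 1.1 also adds a carry term to Wan's inequality.

**Corollary 1.1.** *Let $\rho=\{r\}_{p^{\alpha-1}}$. If $f\in\mathbb Q_p[x]$, $\deg f\le l$ and $f(\mathbb Z)\subseteq\mathbb Z_p$, then*
$$\operatorname{ord}_p\Sigma(f)\ge\Big\lfloor\frac{n-\rho-lp^\alpha-p^{\alpha-1}}{\varphi(p^\alpha)}\Big\rfloor+\operatorname{ord}_p\binom n\rho .$$

*Remark* 1.2. This implies (1.1). Indeed, subtracting $\rho$ lowers the floor by at most $1$, and it does so only if $\rho>\{n\}_{p^{\alpha-1}}$, in which case $p\mid\binom n\rho$. For $l=0$ and $p^{\alpha-1}\mid n$, a gain of this kind appears in [SD, Corollary 3.1].

The next two theorems show that Theorem 1.1 leaves very little room for improvement, whatever the residue $r$.

**Theorem 1.2.** (i) *If $\alpha=1$ and $l\ge p-2$, then*
$$0\le\mu(l)-E(l)\le\max\{p-3,0\}.$$
*In particular $\mu(l)=E(l)$ in this range when $p=2$ or $3$.*

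(ii) *For every $\alpha$ there is a constant $C=C(p,\alpha)$ such that, for all $n$, $r$ and all $l\ge C$,*
$$0\le\mu(l)-E(l)\le C\log\big(2+\min\{l,\log n\}\big).$$

**Theorem 1.3.** *There are constants $\varepsilon>0$ and $C$, depending only on $p$, with the following properties. The equality $\mu(l)=E(l)$ holds for at least $\varepsilon M$ values $l\in[0,M]$. For each $t\ge1$, the inequality $\mu(l)-E(l)>t$ holds for at most $C(Mp^{-\varepsilon t}+t)$ values of $l$.*

It is natural to ask whether the error in Theorem 1.2(ii) is bounded. It is not, and $\log\log n$ is its true order.

**Theorem 1.4.** *Let $p$ be any prime, $\alpha=2$ and $r=0$. For infinitely many $n$ there is an $l\in[M/2,M]$ with*
$$\mu(l)-E(l)\ge\log_p\log_pn-2.$$

*Remark* 1.3. Theorem 1.2 needs some restriction on $l$: if $\alpha=1$, $r=0$ and $n=pM$ is odd, then $\mu(0)=\infty$. We do not give a closed formula for $\mu(l)$ valid in every case. Already for $\alpha=1$ and $l=0$, such a formula would decide whether $p$ is a regular prime [SW2, Corollary 1.5].

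Section 2 contains the proofs of Theorem 1.1 and Corollary 1.1. Theorems 1.2 and 1.3 are proved in Section 3, and Theorem 1.4 in Section 4. We write $[\![A]\!]$ for $1$ if the assertion $A$ is true, and for $0$ otherwise.

## 2. Proofs of Theorem 1.1 and Corollary 1.1

For $t\in\mathbb Z^+$ let $\nu(t)=\#\{u\ge1:\varphi_u\mid t\}$, and for $a\in\mathbb N$ put
$$F(a)=\sum_{t=1}^a\nu(t)=\sum_{u\ge1}\Big\lfloor\frac a{\varphi_u}\Big\rfloor.$$
Then $\kappa(a,c)=F(a+c)-F(a)-F(c)$. A *block* is the set of all integers prime to $p$ in some interval. Let $\Delta$ be the forward difference operator, and let $D_i=\Delta^i/i!$.

The first lemma uses two known ideas. Consecutive units form a $p$-ordering of $\mathbb Z_p^\times$ in the sense of Bhargava [B], and the order of a Gaussian binomial coefficient counts mixed radix carries (cf. Knuth and Wilf [KW]).

**Lemma 2.1.** *Let $p$ be odd, and let $x_1<\cdots<x_h$ be a block. Let $H_i$ be the complete homogeneous symmetric polynomial of degree $i$ in $1/x_1,\ldots,1/x_h$. Then $\operatorname{ord}_pH_i\ge\kappa(h-1,i)$, with equality if $i$ is good for $h$.*

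*Proof.* Let $g$ be a primitive root modulo $p^2$, so that $\operatorname{ord}_p(g^t-1)=\nu(t)$. Put $y_a=1/x_a$. Since $x_a\equiv x_c\pmod{p^u}$ exactly when $\varphi_u\mid a-c$, we have
$$\operatorname{ord}_p(y_a-y_c)=\operatorname{ord}_p(g^a-g^c)\qquad(a\ne c). \tag{2.1}$$
Both (2.1) and the assertion depend only on the $y_a$ modulo a high power of $p$. So we may assume $y_a=g^{k_a}$ with $k_a\in\mathbb N$.

Let $V(t_1,\ldots,t_h)=\prod_{a<c}(t_c-t_a)$. Then
$$Q(t_1,\ldots,t_h)=\det\big(t_c^{k_a}\big)_{a,c}\big/V(t_1,\ldots,t_h)$$
is a homogeneous symmetric polynomial with integer coefficients. Take $(e_1,\ldots,e_h)=(0,1,\ldots,h-2,h-1+i)$, and put $Q_i=Q(g^{e_1},\ldots,g^{e_h})$. The bialternant formula for $H_i$ gives
$$H_i\,V(y_1,\ldots,y_h)=\det\big(g^{k_ae_c}\big)=Q_i\,V(g^{e_1},\ldots,g^{e_h}).$$
By (2.1), the case $i=0$ shows that $Q_0$ is a unit. Dividing by that case, we get
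$$H_i=\frac{Q_i}{Q_0}\prod_{t=1}^{h-1}\frac{g^{i+t}-1}{g^t-1},$$
and the product has order $\kappa(h-1,i)$.

If $p-1\mid i$, then $Q_i\equiv Q_0\pmod p$. If $p-1\mid h+i$, then
$$Q_i\equiv Q(g^{-1},1,\ldots,g^{h-2})=g^{-\deg Q}Q_0\pmod p.$$
In both cases $Q_i$ is a unit. ∎

**Lemma 2.2.** *Let $X$ be a block with $h\ge1$ elements, let $s\ge1$, and put $G(z)=\prod_{x\in X}(x-p^sz)^{-1}$. For $i\in\mathbb N$ and $z\in\mathbb Z$,*
$$\operatorname{ord}_pD_iG(z)\ge si+\kappa(h-1,i).$$
*Equality holds if $i$ is good for $h$, and also if $p=2$ and $s=1$.*

*Proof.* Since $X-p^sz$ is again a block, we may take $z=0$.

*Case 1: $p$ is odd.* Let $S(\cdot,\cdot)$ denote the Stirling numbers of the second kind. Expanding $G$ in powers of $z$ gives
$$D_iG(0)=G(0)\sum_{k\ge0}p^{s(i+k)}H_{i+k}\,S(i+k,i). \tag{2.2}$$
Now $S(i+k,i)$ is $(i+k)!/i!$ times the coefficient of $t^k$ in $((e^t-1)/t)^i$. This coefficient has order at least $-\lfloor k/(p-1)\rfloor$, because $\operatorname{ord}_p((a+1)!)\le a/(p-1)$. Moreover,
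$$\begin{aligned}&\kappa(h-1,i+k)-\kappa(h-1,i)+\operatorname{ord}_p\frac{(i+k)!}{i!}\\&\quad=\sum_{t=1}^k\big(\nu(h-1+i+t)-\nu(i+t)+\operatorname{ord}_p(i+t)\big)\\&\quad\ge\sum_{t=1}^k\big([\![p-1\mid h-1+i+t]\!]-[\![p-1\mid i+t]\!]\big).\end{aligned}$$
The last sum compares the numbers of multiples of $p-1$ in two runs of $k$ consecutive integers. It is at least $-1$, and it is nonnegative if $i$ is good for $h$.

For $k\ge1$ we have $sk-\lfloor k/(p-1)\rfloor\ge1$. So by Lemma 2.1 each term of (2.2) with $k\ge1$ has order at least $si+\kappa(h-1,i)$, and strictly more if $i$ is good. Lemma 2.1 applied to the term $k=0$ finishes this case.

*Case 2: $p=2$.* Write $X=\{x_0+2t:0\le t<h\}$ and $\Gamma(z)=\prod_{x\in X}(x-2z)^{-1}$. By induction on $k$,
$$\Delta^k\Gamma(z)=2^kh(h+1)\cdots(h+k-1)\prod_{t=-k}^{h-1}(x_0+2t-2z)^{-1}.$$
With $q=2^{s-1}$ we have $G(z)=\Gamma(qz)$, so $\Delta^iG(0)=((1+\Delta)^q-1)^i\Gamma(0)$. The polynomial
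$$\frac{(1+2w)^q-1}{2q}=\sum_{a\ge1}\binom{q-1}{a-1}\frac{2^{a-1}}aw^a$$
lies in $\mathbb Z_2[w]$. Its $i$th power is $\sum_kc_kw^{i+k}$, where $c_0=1$ and $c_1=i(q-1)$. Hence, for certain units $u_k$,
$$D_iG(0)=2^{si}\binom{h+i-1}i\sum_{k\ge0}c_ku_k\prod_{t=0}^{k-1}(h+i+t).$$
The binomial coefficient has order $\kappa(h-1,i)$. The sum is congruent to $1+i(h+i)(q-1)$ modulo $2$, so it is odd if $s=1$ or $i$ is good. ∎

**Lemma 2.3.** *Let $X_s$ be the block of the $h_s$ numbers $(k-r)/p^{\alpha-s}$ with $0\le k\le n$ and $\operatorname{ord}_p(k-r)=\alpha-s$. Put $G_s(z)=\prod_{x\in X_s}(x-p^sz)^{-1}$ and $G=G_1\cdots G_\alpha$. For $0\le j\le M$,*
$$\operatorname{ord}_p\Sigma\big((x)_j\big)=b+\operatorname{ord}_pD_{M-j}G(j).$$

*Proof.* We start from
$$(-1)^k\binom nk=n!\prod_{0\le m\le n,\ m\ne k}(m-k)^{-1}.$$
Let $k=r+p^\alpha z$ with $0\le z\le M$. The differences $m-k$ with $m\equiv r\pmod{p^\alpha}$ have product $p^{\alpha M}(-1)^zz!\,(M-z)!$. The others are $p^{\alpha-s}(x-p^sz)$ with $x\in X_s$. So $(-1)^k\binom nk$ is a constant multiple of $(-1)^z\binom MzG(z)$. Setting $z=0$ identifies the constant as $(-1)^r\binom nr/G(0)$, and $G(0)$ is a unit. Finally,
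$$\sum_{z=0}^M(-1)^z\binom Mz(z)_jG(z)=(M)_j\sum_{z=j}^M(-1)^z\binom{M-j}{z-j}G(z)=(-1)^MM!\,D_{M-j}G(j).\qquad∎$$

*Proof of Theorem 1.1.* The Leibniz rule for differences gives
$$D_dG(j)=\sum_{i_1+\cdots+i_\alpha=d}\ \prod_{s=1}^\alpha D_{i_s}G_s(j+i_1+\cdots+i_{s-1}).$$
By Lemma 2.2, the order of each term is at least the cost of its tuple. If $d$ is sharp, or if $p=2$ and $\alpha=1$, exactly one term has order $\Theta(d)$. Lemma 2.3 now yields (1.4) and the cases of equality.

The $(x)_j$ with $j\le l$ form a $\mathbb Z_p$-basis of the polynomials in $\mathbb Z_p[x]$ of degree at most $l$, and $\Sigma((x)_j)=0$ for $j>M$. Therefore
$$\mu(l)=\min_{0\le j\le\min\{l,M\}}\operatorname{ord}_p\Sigma\big((x)_j\big)\ge E(l).\qquad∎$$

**Lemma 2.4.** *The right sides of (1.2) and (1.3) equal $b$ and $b+M-l$. Also, with $\rho=\{r\}_{p^{\alpha-1}}$ and $N=\lfloor(n-\rho)/p^{\alpha-1}\rfloor$, we have*
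$$N=M+h_1,\qquad b+M=\operatorname{ord}_p\Big(N!\binom n\rho\Big).$$

*Proof.* Let $\beta\in\{\alpha-1,\alpha\}$ and $r'=\{r\}_{p^\beta}$. By Legendre's formula, the two numbers
$$\operatorname{ord}_p\Big(\Big\lfloor\frac{n-r'}{p^\beta}\Big\rfloor!\binom n{r'}\Big)\quad\text{and}\quad\operatorname{ord}_p\big(\lfloor n/p^\beta\rfloor!\big)+\tau_p(r',\{n-r\}_{p^\beta})$$
both equal $\operatorname{ord}_p(n!)-\sum_{i=1}^\beta(\lfloor r/p^i\rfloor+\lfloor(n-r)/p^i\rfloor)$. This grows by $M$ when $\beta$ passes from $\alpha$ to $\alpha-1$. Counting the $k\in[0,n]$ with $k\equiv r\pmod{p^{\alpha-1}}$ gives $N+1=M+1+h_1$. ∎

We record a formula for $\kappa_1$. The definition of $h_1$ shows that $(p-1)M\le h_1\le(p-1)(M+2)$. Put $\eta=h_1-1-(p-1)M\in[-1,2p-3]$, and for $0\le j\le M$ let
$$x_j=\Big\lfloor\frac{p(M-j)}{p-1}\Big\rfloor,\qquad y_j=\Big\lfloor\frac{N-1-j}{p-1}\Big\rfloor=\Big\lfloor\frac{p(M-j)+\eta}{p-1}\Big\rfloor+j.$$
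Legendre's formula gives $F(a)=\operatorname{ord}_p\big((p\lfloor\frac a{p-1}\rfloor)!\big)=\operatorname{ord}_p\big(\lfloor\frac{pa}{p-1}\rfloor!\big)$. Hence
$$\kappa_1(M-j)=y_j+\operatorname{ord}_p\frac{y_j!}{x_j!}-F(h_1-1). \tag{2.3}$$

*Proof of Corollary 1.1.* We first show that
$$\operatorname{ord}_p(N!)-F(h_1-1)+\operatorname{ord}_p\frac{y_j!}{x_j!\,j!}\ge0\qquad(0\le j\le M). \tag{2.4}$$
The number $m=\lfloor(h_1-1)/(p-1)\rfloor$ is at most $M+1$. So $pm\le h_1-1+m\le N$, and $F(h_1-1)\le\operatorname{ord}_p(N!)$. This proves (2.4) when $y_j\ge x_j+j$.

In the remaining case $\eta=-1$, $y_j=x_j+j-1$ and $N=pM=(p-1)x_j+pj$. Then the left side of (2.4) is the order of the integer
$$pM\frac{y_j!}{x_j!\,j!}=(p-1)\binom{y_j}j+p\binom{y_j}{j-1}.$$

Put $w_j=y_j-j=\lfloor(N-pj-1)/(p-1)\rfloor$. Then $w_j-2\le w_{j+1}\le w_j$, and $w_l$ is the floor in the corollary. A tuple of level $M-j$ with $i_1=M-j'$ has $j'\ge j$, and its cost is at least $M-2j+j'+\kappa_1(M-j')$. By Lemma 2.4, (2.3) and (2.4),
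$$b+\Theta(M-j)-\operatorname{ord}_p\binom n\rho\ge\min_{j\le j'\le M}\big(w_{j'}+2(j'-j)+\operatorname{ord}_p(j'!)\big)\ge w_j+\operatorname{ord}_p(j!).$$
Since $f$ is a $\mathbb Z_p$-linear combination of the $(x)_j/j!$ with $j\le l$, the corollary follows from (1.4). ∎

## 3. Proofs of Theorems 1.2 and 1.3

By Theorem 1.1, an upper bound for $\mu(l)$ requires only a sharp level of nearly minimal cost. In this section "good" means good for $h_1$. For $i\in\mathbb Z$ put
$$\chi_u(i)=\Big\lfloor\frac{h_1-1+i}{\varphi_u}\Big\rfloor-\Big\lfloor\frac{h_1-1}{\varphi_u}\Big\rfloor-\Big\lfloor\frac i{\varphi_u}\Big\rfloor\in\{0,1\}.$$
Then $\chi_u(i)=0$ if $\varphi_u$ divides $i$ or $h_1+i$, and
$$\chi_u(i+1)-\chi_u(i)=[\![\varphi_u\mid h_1+i]\!]-[\![\varphi_u\mid i+1]\!]. \tag{3.1}$$
So $\chi_u$ can rise from $i$ to $i+1$ only if $i$ is good, and it can fall only if $i+1$ is good. (For $p=2$, note that $\chi_1=0$.) Given $T\ge1$, we write
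$$\kappa_1=\lambda+\omega,\qquad\lambda=\sum_{u\le T}\chi_u\in[0,T],\qquad\omega=\sum_{u>T}\chi_u.$$

Let $\Theta^*$ be the function $\Theta$ formed from the $\alpha-1$ numbers $h_2,\ldots,h_\alpha$ in place of $h_1,\ldots,h_\alpha$. For $\alpha=1$ this means $\Theta^*(0)=0$ and $\Theta^*(k)=\infty$ for $k>0$. We have $\Theta^*(k)\ge k$ and
$$\theta(e):=\Theta(e)-e=\min_{0\le i\le e}W(i,e),\qquad\text{where } W(i,e)=\kappa_1(i)+\Theta^*(e-i).$$
In Lemmas 3.1–3.3 the $h_s$ may be arbitrary positive integers.

**Lemma 3.1.** *Given $x\in\mathbb Z$, let $i\in\mathbb Z$ minimize $\lambda(i)+|i-x|/(p+1)$, and let $d$ be the least good integer with $d\ge i$. Then $|i-x|\le(p+1)T$, $d-i\le p-1$, and*
$$\lambda(e)>\lambda(d)-|e-d|\qquad\text{for all integers }e\ne d. \tag{3.2}$$

*Proof.* The first two claims are clear. By (3.1), $\lambda(d)\le\lambda(i)$. Hence, for $e\ne d$,
$$\lambda(e)\ge\lambda(i)-\frac{|e-i|}{p+1}\ge\lambda(d)-\frac{|e-d|+p-1}{p+1}>\lambda(d)-|e-d|.\qquad∎$$

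**Lemma 3.2.** *If $0\le d\le e<\varphi_T$, then $\Theta(e)\ge\Theta(d)+e-d-\alpha T$. The same holds for $\Theta^*$.*

*Proof.* By (3.1), $\omega$ is nondecreasing on $[0,\varphi_T)$. So $\kappa_1(i)\le\kappa_1(i')+T$ for $0\le i\le i'<\varphi_T$, and likewise for every $\kappa_s$. Take a minimizing tuple of level $e$, and lower its entries until the level is $d$. ∎

**Lemma 3.3.** *There is a positive integer $C_\alpha$, depending only on $p$ and $\alpha$, with the following property. Let $T\ge2$, $P=\varphi_T$, $0\le a\le d$ and $d+C_\alpha T<a+P$. Suppose that every minimizing tuple with level in $[d,d+C_\alpha T]$ has $i_1\ge a$. Then there is a sharp level $d'\in[d,d+C_\alpha T]$ with*
$$\Theta(d')\le\Theta(d)+C_\alpha T.$$
*If $a=0$, we may require in addition that $\Theta(e)>\Theta(d')$ for $d'<e<P$.*

*Proof.* We use induction on $\alpha$, starting from $C_0=0$. Put
$$B=C_{\alpha-1}+\alpha+1,\qquad B'=B+\alpha+2,\qquad C_\alpha=B+B'+4p+1.$$
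Let $c$ be the integer in $[a,a+P)$ with $P\mid h_1+c$. It is good, and $\lambda(c)=0$. On $[a,a+P)$ the function $\omega$ can rise only from $c$ to $c+1$. Thus
$$\kappa_1(c)\le\kappa_1(i)\qquad(a\le i\le c). \tag{3.3}$$
If $a=0$, then $\omega$ cannot fall on $[0,P)$, so it is zero on $[0,c]$ and constant on $(c,P)$.

*Case 1: some $d_1\in[d,d+C_{\alpha-1}T]$ satisfies $\kappa_1(d_1)\le\theta(d)+BT$.* This always holds when $\alpha=1$. Take the least such $d_1$. Lemma 3.1 with $x=d+(B'+2p)T$ gives a good integer $d_2\in[d+B'T,\,d+(B'+4p)T]$ with the property (3.2).

Suppose that $d_1\le c\le d_2$, and put $d'=c$. By (3.3), $W(i,c)>\kappa_1(c)$ for $a\le i<c$. So $(c,0,\ldots,0)$ is the only minimizing tuple of level $c$, and $\theta(c)=\kappa_1(c)\le\kappa_1(d_1)$. If $a=0$, then $\Theta(c)=c<e\le\Theta(e)$ for $e>c$.

Otherwise put $d'=d_2$. Now $\omega$ is nonincreasing on $[d_1,d']$, so $\kappa_1(d')\le\theta(d)+(B+1)T$. We claim that
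$$W(i,e)>\kappa_1(d')\qquad(a\le i<d'\le e<a+P). \tag{3.4}$$
There are three ranges of $i$.

- If $i\ge d_1$, then $W(i,e)\ge\omega(d')+\lambda(i)+d'-i>\kappa_1(d')$ by (3.2).
- If $d\le i<d_1$, then $\kappa_1(i)>\theta(d)+BT$ and $e-i>T$.
- If $i<d$, Lemma 3.2 gives $W(i,e)\ge W(i,d)+e-d-\alpha T\ge\theta(d)+(B+2)T$.

This proves (3.4). Taking $e=d'$ shows that $d'$ is sharp and $\theta(d')=\kappa_1(d')$. If $a=0$, $d'<e<P$ and $d'\le i\le e$, then (3.2) gives
$$W(i,e)\ge\omega(d')+\lambda(i)>\kappa_1(d')-(e-d').$$
Together with (3.4), this yields $\Theta(e)>\Theta(d')$.

For either choice of $d'$ we have $\Theta(d')\le d+(B'+4p)T+\theta(d)+(B+1)T=\Theta(d)+C_\alpha T$.

*Case 2: $\kappa_1(i)>\theta(d)+BT$ for all $i\in[d,d+C_{\alpha-1}T]$.* Then $\alpha\ge2$. Choose $i_0\in[a,d]$ with $W(i_0,d)=\theta(d)$. Since $\omega(i_0)\le\theta(d)<\omega(d)$, we must have $i_0\le c<d$. By (3.3) and Lemma 3.2, $W(c,d)\le\theta(d)+\alpha T$.

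Apply the induction hypothesis to $\Theta^*$ at the level $d-c$, with $0$ in place of $a$. It gives a level $k\in[d-c,\,d-c+C_{\alpha-1}T]$, sharp for $\Theta^*$, such that
$$\Theta^*(k)\le\Theta^*(d-c)+C_{\alpha-1}T,\qquad\Theta^*(k')>\Theta^*(k)\quad(k<k'<P).$$
Put $d'=c+k$. Then $W(c,d')\le\theta(d)+(B-1)T<\omega(d')$.

For $c<i\le d'$ we have $W(i,d')\ge\omega(i)\ge\omega(d')>W(c,d')$. For $a\le i<c$, (3.3) and the choice of $k$ give $W(i,d')>W(c,d')$. Hence $d'$ is sharp, and $\Theta(d')\le\Theta(d)+C_\alpha T$. If $a=0$ and $d'<e<P$, the same two arguments give $W(i,e)>W(c,d')$ for all $i\le e$, because $\omega$ is constant on $(c,P)$. So $\Theta(e)>\Theta(d')$. ∎

The level supplied by Lemma 3.3 is useful only if it does not exceed $M$. We therefore need to control $\kappa_1$ near $M$.

**Lemma 3.4.** *Put $A=pM/(p-1)-F(h_1-1)$. The following hold with implied constants depending only on $p$.*

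(a) *If $1\le j\le M$, then $\kappa_1(M-j)\ge A-O(\log(j+1))$.*

(b) *If $1\le j\le M/(3p)$, then $\kappa_1(M-j^*)\le A+O(\log(j+1))$ for some $j^*\in\{j,3pj\}$.*

*Proof.* We have $j-1\le y_j-x_j\le j+2$ and $y_j=(pM-j)/(p-1)+O(1)$. By (2.3) and Legendre's formula,
$$\kappa_1(M-j)=A+\operatorname{ord}_p\binom{y_j}{x_j}+O(\log(j+1)).$$
This proves (a).

For (b), note that $y_{3pj}\le(pM-3pj+2p-3)/(p-1)\le p(M-j)/(p-1)$, so $y_{3pj}\le x_j$. Thus $(x_j,y_j]$ and $(x_{3pj},y_{3pj}]$ are disjoint subsets of an interval of length $O(j)$. Let $p^t$ be the least power of $p$ exceeding that length. One of the two subsets contains no multiple of $p^t$. By Legendre's formula, the corresponding binomial coefficient has order less than $t=O(\log(j+1))$. ∎

*Proof of Theorem 1.2.* The lower bounds are part of Theorem 1.1.

(i) For $p=2$, equality always holds in (1.4). Let $p$ be odd. Here $\Theta(d)=d+\kappa_1(d)$, and the sharp levels are the good ones. Let $d$ attain the minimum defining $E(l)$. If $d$ is good, then $\mu(l)=E(l)$.

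If $d$ is not good, then $d>0$ and $\Theta(d-1)<\Theta(d)$ by (3.1), which forces $d=M-l$. The next good integer $d'$ satisfies $d'\le d+p-2\le M$, and every $\chi_u$ is nonincreasing on $[d,d']$. Hence
$$\mu(l)-E(l)\le d'-d+\chi_1(d')-\chi_1(d).$$
This is at most $p-3$ when $d'-d\le p-3$. If $d'-d=p-2$, then there is only one good residue class, so $p-1\mid h_1$. In that case $\chi_1(d)=1$ and $\chi_1(d')=0$, and the bound is again $p-3$.

(ii) Implied constants now depend on $p$ and $\alpha$.

*Step I. If $1\le j\le M$, then every minimizing tuple of level $e\in[M-j,M]$ satisfies $e-i_1\le R_j$, for some integer $R_j=O(\min\{j,\log n\})$.*

We may assume $\alpha\ge2$. First, $e-i_1\le\theta(e)\le\kappa_1(e)=O(\log n)$. Next write $i_1=M-j'$. It suffices to show that $j'=O(j)$, so assume $j'>3pj$. Take $j^*$ from Lemma 3.4(b). By minimality, $W(M-j',e)\le W(M-j^*,e)$. Lemma 3.4, together with Lemma 3.2 for a suitable $T=O(\log(j'+1))$, turns this into $j'-j^*=O(\log(j'+1))$. Hence $j'=O(j)$.

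*Step II. There is $j_0=j_0(p,\alpha)\ge1$ such that, for $j_0\le j\le\min\{l,M\}$,*
$$\mu(l)\le b+\Theta(M-j)+O\big(\log(2+\min\{j,\log n\})\big). \tag{3.5}$$

Put $d=M-j$ and $a=\max\{0,d-R_j\}$. Let $T\ge2$ be least with $\varphi_T>R_j+C_\alpha T$. Then $T=O(\log(2+\min\{j,\log n\}))$, so $C_\alpha T\le j$ once $j$ is at least a suitable $j_0$. By Step I, Lemma 3.3 applies, and it gives a sharp level $d'\in[M-j,M]$. Now (3.5) follows from the case of equality in Theorem 1.1.

*Step III.* Let $l\ge3pj_0$. If $l\ge M$, then $\mu(l)=E(l)=b$, because the level $0$ is sharp. So let $l<M$, and take the largest $j\le l$ with $E(l)=b+\Theta(M-j)$. If $j\ge j_0$, we are done by (3.5). Let $j<j_0$.

Suppose that some minimizing tuple of level $M-j$ has $i_1=M-j'<M$. By Lemma 3.4(a),
$$\Theta(M-j)\ge M-2j+j'+\kappa_1(M-j')\ge M+A-O(1).$$
By Lemma 3.4(b), $\Theta(M-j^*)\le M+A+O(1)$ for some $j^*\in\{j_0,3pj_0\}$. We conclude by applying (3.5) to $j^*$.

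In the remaining case $j=0$, and $(M,0,\ldots,0)$ is the only minimizing tuple of level $M$. The maximality of $j$ gives
$$M+\kappa_1(M)<\Theta(M-1)\le M-1+\kappa_1(M-1).$$
So $\kappa_1$ falls from $M-1$ to $M$, and $M$ is good. Hence $M$ is sharp, and $\mu(l)=E(l)$. ∎

*Proof of Theorem 1.3.* Implied constants now depend only on $p$. Let $T$ be largest with $\varphi_T\le3pM$. Since $h_1-1+M<3pM$, we have $\kappa_1=\lambda$ on $[0,M]$. Call $d\in[0,M]$ *regular* if it is good and satisfies (3.2).

Let $d$ be regular. For $d\le e\le M$, $0\le i\le e$ and $(i,e)\ne(d,d)$, (3.2) gives
$$e+W(i,e)\ge2e-i+\kappa_1(i)>d+\kappa_1(d).$$
So $d$ is sharp, and
$$\mu(M-d)=E(M-d)=b+d+\kappa_1(d). \tag{3.6}$$
Both $\mu$ and $E$ are nonincreasing. If $d\le M-l\le d'$ with $d$ and $d'$ regular, then (3.6) and (3.2) give
$$\mu(l)-E(l)\le d'-d+\kappa_1(d')-\kappa_1(d)\le2(d'-d). \tag{3.7}$$

Apply Lemma 3.1 to each $x\in[0,M]$. Suppose that $|i-x|=\delta\ge1$, and put $u=\lceil\delta/(p+1)\rceil$. Then $\lambda(x)-\lambda(i)\ge u$, so some $\chi_{u'}$ with $u\le u'\le T$ takes different values at $x$ and $i$. By (3.1), $x$ lies within $\delta$ of an integer congruent to $0$ or $-h_1$ modulo $\varphi_u$. As $\varphi_u\le3pM$, this happens for $O(\delta Mp^{-\delta/(p+1)})$ values of $x$.

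Let $L\ge p$ be an integer, and sum over $\delta\ge L$. We find that all but $O(Mp^{-L/(2p)}+L)$ integers $x\in[0,M]$ lie within $2L$ of a regular level.

Taking $L$ to be a large constant, we get at least $M/(8L+2)$ regular levels when $M$ is large. By (3.6) this proves the first assertion for large $M$. For bounded $M$ it follows from $\mu(M)=E(M)$.

Finally, if both numbers $M-l\pm2L$ lie in $[0,M]$ and are not exceptional, then (3.7) gives $\mu(l)-E(l)\le16L$. Taking $L=\lfloor t/16\rfloor$ proves the second assertion for $t\ge16p$. For smaller $t$ it holds once $C$ is large enough, since $\mu(l)=E(l)$ for $l\ge M$. ∎

## 4. Proof of Theorem 1.4

We arrange for two tuples to have the same cost, and then use Hensel's lemma to make their contributions cancel.

Let $\alpha=2$ and $r=0$. Fix a large $T$, and put $P=\varphi_T$ and $\gamma=4-[\![p=2]\!]$. For $y\in\mathbb Z^+$ let
$$M=M(y)=p^{T+3}y-p^{T-1},\qquad n=p^2M,\qquad e=\operatorname{ord}_py.$$
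Then $M>4P$, $h_1=(p-1)M$ and $h_2=p(p-1)M$.

**Lemma 4.1.** *We have $\Theta(2P)=2P+\min\{e+\gamma,P+1\}$. If $e+\gamma\ne P+1$, then the level $2P$ is sharp. If $e+\gamma=P+1$, then $\Theta(d)\ge3P+T-1$ for all $d>2P$.*

*Proof.* Since $P$ divides $h_1$ and $h_2$, the indices $u\le T$ contribute $\lambda(i)=\#\{u\le T:\varphi_u\nmid i\}$ to both $\kappa_1(i)$ and $\kappa_2(i)$.

Next, $\varphi_u\mid h_1+P$ exactly when $u\le T+4+e$. So for $T<u\le T+4+e$ we have $\chi_u(i)=[\![\{i\}_{\varphi_u}>P]\!]$. For larger $u$ we have $\{h_1-1\}_{\varphi_u}<\varphi_u-\varphi_{T+4}$, and hence $\chi_u=0$ on $[0,4P]$. Therefore
$$\omega=0\ \text{on }[0,P],\quad\omega=e+4\ \text{on }(P,2P),\quad\omega(2P)=e+\gamma,\quad\omega\ge e+2\ \text{on }(P,4P].$$
Also $h_2\equiv-pP\pmod{\varphi_{T+2}}$, so only $u=T+1$ contributes to $\kappa_2(P)$, and $\kappa_2(P)=1$.

At level $2P$, the tuple $(2P,0)$ costs $2P+e+\gamma$, and each tuple with $P<i_1<2P$ costs more than that. The tuple $(P,P)$ costs $3P+1$. A tuple with $i_1=P-a<P$ costs at least $3P+a+\lambda(P-a)>3P+1$. This proves the first two assertions.

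Now let $e+\gamma=P+1$, so that $\omega\ge P-1$ on $(P,4P]$. Consider a tuple of level $2P+a$ with $1\le a\le2P$. We have
$$\lambda(i_1)+\lambda(i_2)\ge T-\nu(a)\ge T-a.$$
If $i_1\le P$, then $i_1+2i_2\ge3P+2a$. If $i_1>P$, then $i_1+2i_2+\omega(i_1)\ge3P+a-1$. In both cases the cost is at least $3P+T-1$. For $d>4P$ we use $\Theta(d)\ge d$. ∎

**Lemma 4.2.** *There is a power series $\Phi\in\mathbb Z_p[[y]]$, with coefficients tending to $0$, such that*
$$\operatorname{ord}_p\Sigma\big((x)_{M-2P}\big)=b+2P+\operatorname{ord}_p\Phi(y)\qquad\text{for all }y\in\mathbb Z^+.$$

*Proof.* Here $X_s=\{0<x<p^sM:p\nmid x\}$, so $G(M-z)=\pm G(z)$. Consequently $D_{2P}G(M-2P)=\pm D_{2P}G(0)$. Put $V_y(z)=G(z)/G(0)$. By Lemma 2.3, it suffices to show that $\Phi(y)=p^{-2P}D_{2P}V_y(0)$ is a power series of the stated kind.

As formal power series in $z$,
$$V_y(z)=\exp\Big(\sum_{j\ge1}\sigma_j(M)\frac{p^jz^j}j\Big),\qquad\sigma_j(M)=\sum_{x\in X_1}x^{-j}+p^j\sum_{x\in X_2}x^{-j}.$$
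Writing $x=c+pm$ and summing over $0\le m<M$, we get
$$\sum_{x\in X_1}x^{-j}=\sum_{c=1}^{p-1}\sum_{k\ge0}\binom{-j}kc^{-j-k}p^k\sum_{i=0}^kS(k,i)\frac{(M)_{i+1}}{i+1}.$$
The sum over $X_2$ is the same with $pM$ in place of $M$. Since $\operatorname{ord}_p(p^k/(i+1))\ge k-\log_p(k+1)$, each $\sigma_j$ is a power series in $M$ over $\mathbb Z_p$ with coefficients tending to $0$. It follows that
$$\sigma_j(M(y))-\sigma_j(M(1))=\sum_{m\ge0}a_{jm}y^m,\qquad\operatorname{ord}_pa_{jm}\ge(T+3)\max\{m,1\}.$$

Let $\Lambda$ be the $p$-adically complete ring of series $\sum_ia_iz^i$ with $a_i\to0$ and $\operatorname{ord}_pa_i\ge\min\{i,2P\}$. It contains $V_1$. We have $\operatorname{ord}_pj\le T+1$ for $j\le4P$, and $j-\operatorname{ord}_pj>2P$ for $j>4P$. So $p^{T+3}p^jz^j/j\in p^2\Lambda$ for all $j$, and
$$V_y=V_1\exp\Big(\sum_{m\ge0}L_my^m\Big)\qquad\text{with }L_m\in p^2\Lambda,\ L_m\to0.$$
Thus $V_y$ is a power series in $y$ over $\Lambda$ with coefficients tending to $0$. The linear map
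$$V=\sum_ia_iz^i\longmapsto p^{-2P}D_{2P}V(0)=p^{-2P}\sum_{i\ge2P}a_iS(i,2P)$$
sends $\Lambda$ into $\mathbb Z_p$. This completes the proof. ∎

*Proof of Theorem 1.4.* By Theorem 1.1 and Lemmas 4.1 and 4.2,
$$\operatorname{ord}_p\Phi(y)=\min\{e+\gamma,P+1\}\qquad\text{whenever }e+\gamma\ne P+1.$$
Letting $e\to\infty$ gives $\operatorname{ord}_p\Phi(0)=P+1$. Now take $e=\gamma+1$. Then $\Phi(y)$ has order $2\gamma+1$, while its constant term and its terms of degree at least $2$ have larger order. Hence $\operatorname{ord}_p\Phi'(0)=\gamma$.

Since $P+1>2\gamma$, Hensel's lemma provides a zero $y_0\in\mathbb Z_p$ of $\Phi$ with $\operatorname{ord}_py_0=P+1-\gamma$. Choose the integer $y$ with $0<y\le p^{P+T+1}$ and $y\equiv y_0\pmod{p^{P+T+1}}$. Then $e+\gamma=P+1$ and $\operatorname{ord}_p\Phi(y)\ge P+T+1$.

Put $l=M-2P\ge M/2$. By Lemma 4.2, $\operatorname{ord}_p\Sigma((x)_l)\ge b+3P+T+1$. By (1.4) and Lemma 4.1, $\operatorname{ord}_p\Sigma((x)_j)\ge b+3P+T-1$ for $j<l$. On the other hand, $E(l)\le b+\Theta(2P)=b+3P+1$. Therefore
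$$\mu(l)-E(l)\ge T-2.$$
Finally, $n<p^{P+2T+6}\le p^{p^T}$ for large $T$, so $T\ge\log_p\log_pn$. Letting $T\to\infty$ gives infinitely many $n$. ∎
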